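\documentclass[twocolumn,pra,aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hspace*{\fill}$\square$}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.}}{\qed\medskip}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}

\begin{document}

\title{Topological Quantum Error Correction with Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the encoding rate $k/n$ of a surface code that corrects $t$ errors can approach one. For $t=2,3,5$ we prove that the least possible redundancy $n-k$ is of order $k^{t/(t+1)}$. For distances $d=6,8,12$ we also find the optimal constant: every code has $n-k\geq 4k^{1-2/d}-2$, and an infinite family attains this bound asymptotically. For all other distances we construct codes whose exponent cannot be improved without improving on the Lazebnik--Ustimenko--Woldar graphs of large girth.
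\end{abstract}

\maketitle

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$ & order of $n-k$ & best constant & construction\\
\hline
$3$ & $k^{1/2}$ & $2\sqrt2$ & Ref.~\cite{bmd}\\
$4$ & $k^{1/2}$ & $4$ & Ref.~\cite{ah}\\
$5,6$ & $k^{2/3}$ & $4$ for $d=6$ & this work\\
$7,8$ & $k^{3/4}$ & $4$ for $d=8$ & this work\\
$11,12$ & $k^{5/6}$ & $4$ for $d=12$ & this work
\end{tabular}
\end{ruledtabular}
\caption{Least redundancy of a surface code of distance $d$ that encodes $k$ qubits. The constants are lower limits as $k\to\infty$.}
\label{tabla}
\end{table}

\section{Introduction}

A quantum memory protects $k$ logical qubits by spreading them over $n$ physical ones. The difference $n-k$ is the price of that protection, and for a stabilizer code it is also the number of independent checks to be measured. In topological codes \cite{kitaev,dennis} the qubits are the edges of a graph drawn on a surface and the checks are its vertices and faces. Finding the lowest price is then a problem about graph embeddings.

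Bombin and Martin-Delgado \cite{bmd} posed this problem and showed that $k/n$ can tend to one at distance $3$, by means of self-dual embeddings of complete graphs. Other families of distance $3$ and $4$ followed \cite{aps,njs}. In particular, the self-dual embeddings of $K_{s,s}$ due to Archdeacon and Hartsfield \cite{ah} have distance $4$ and, by Euler's formula, $n=s^2$ and $n-k=4s-2$.

Larger distances are reached by hyperbolic codes \cite{fml,zemor,bt}. Quotients of the tessellation $\{s,s\}$ have rate above $1-4/s$ and unbounded distance, so the rate can tend to one at any fixed distance. This does not tell how fast it can do so, and neither does Delfosse's tradeoff \cite{delfosse}, whose constant depends on the weight of the checks. To our knowledge, the order of the least redundancy was not known for any $d\geq5$.

Here we find that order for six new distances, and the optimal constant for three of them (see Table~\ref{tabla}). Dense graphs without short cycles are classical. The difficulty is to embed such a graph so that its dual is just as dense and has no short cycles either. We solve it by building one finite embedding whose graph and dual both map into a dense graph of large girth, and gluing many copies of it together.

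\section{Topological Codes from Graphs of Large Girth}

Let a graph $\Gamma$ be cell embedded in a closed connected surface $M$, with vertices $V$, edges $E$, faces $F$ and dual $\Gamma^*$. The associated code has $n=|E|$ and $k=2-\chi(M)$, so that
\begin{equation}
n-k=|V|+|F|-2. \label{euler}
\end{equation}
Its distance is the least length of a cycle of $\Gamma$ or $\Gamma^*$ that is not a boundary modulo $2$ \cite{bmd}. It is therefore at least the smaller of their \emph{girths}, the girth being the length of a shortest circuit.

Following Ref.~\cite{bmd}, we write $gT$ for the orientable surface of genus $g$ and $\mu(M,d)$ for the least length of a code on $M$ with distance at least $d$. It is shown there that $\mu$ is subadditive under connected sums,
\begin{equation}
\mu(M_1\sharp M_2,d)\leq\mu(M_1,d)+\mu(M_2,d). \label{subadd}
\end{equation}
We are interested in the \emph{redundancy} $r(M,d):=\mu(M,d)-k$.

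\begin{thm}\label{main}
\textbf{Optimal redundancy.} Fix $t\geq1$ and $d\in\{2t+1,2t+2\}$. Let $M$ range over the closed surfaces with $k=2-\chi(M)\geq1$.

(a) For odd $d$, $r(M,d)\geq2(2k)^{t/(t+1)}-2$. For even $d$, $r(M,d)\geq4k^{t/(t+1)}-2$.

(b) $r(M,d)=O(k^{1-1/m})$, where
\begin{equation}
m=\begin{cases}t+1,&t=1,2,3,5,\\ \lfloor3t/2\rfloor,&\text{otherwise.}\end{cases}\label{m}
\end{equation}

(c) For $d=6,8,12$,
\begin{equation}
\liminf_{g\to\infty}\frac{\mu(gT,d)-2g}{(2g)^{1-2/d}}=4.
\end{equation}
\end{thm}

The substance lies in (b) and (c). Part (a) is a short application of the Moore bound, which has been used for related codes before \cite{mcd}. We need it in the form of Ref.~\cite{ahl}: a graph of average degree $\delta\geq2$ has at least $(\delta-1)^t$ vertices if its girth is at least $2t+1$, and at least $2(\delta-1)^t$ if its girth is at least $2t+2$.

\medskip
\begin{proof}[Proof of Theorem \ref{main}(a)]
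Remove from $\Gamma$ the $|F|-1$ edges dual to a spanning tree of $\Gamma^*$. A nonzero boundary is an edge cut of $\Gamma^*$, so it contains a removed edge. The remaining graph thus has girth at least $d$. It has $k+|V|-1$ edges, whence $\delta\geq2$, $|V|\geq3$ and $\delta-1\geq2k/|V|$. The Moore bound gives $|V|^{t+1}\geq(2k)^t$, with an extra factor $2$ on the right for even $d$. The same holds for $|F|$, and we conclude by \eqref{euler}.
\end{proof}

This proof extracts from any code a graph of girth at least $d$, with at least $k$ edges and at most $n-k+1$ vertices. A smaller exponent in (b) would therefore improve the exponent of Lazebnik, Ustimenko and Woldar \cite{luw}, which is the best we know of in the girth problem for $t\neq1,2,3,5$.

We now prepare the constructions. A \emph{map} is a cell embedding of a finite graph in a closed oriented surface, not necessarily connected. It is described by two permutations of the half-edges \cite{gt}: the rotation $\rho$ around the vertices, and the involution $\iota$ that exchanges the halves of each edge. Vertices are the cycles of $\rho$ and faces are the cycles of $\rho\iota$. We identify each half-edge with the \emph{corner} that precedes it, so a corner belongs to one vertex and one face.

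To \emph{splice} the corners $x_1,\dots,x_j$ is to replace $\rho$ by $\tau\rho$, where $\tau$ is the cycle $(x_1\cdots x_j)$. For $j=2$ this is the operation of Guibas and Stolfi \cite{gs}. It keeps the edges and replaces $\rho\iota$ by $\tau\rho\iota$. If the corners lie on distinct vertices and distinct faces, those vertices merge into one and so do those faces. Splicing two corners in different components joins both graphs at cut vertices. Hence any map can be made connected without changing $|E|$ or the two girths, and without increasing $|V|$ or $|F|$.

\begin{defn}
Let $G$ be a simple bipartite graph, possibly infinite. A map is \emph{labelled over $G$} if it comes with homomorphisms $\Gamma\to G$ and $\Gamma^*\to G$, each of which is injective on the edges at every vertex.
\end{defn}

Circuits are sent to closed walks that never backtrack, so $\Gamma$ and $\Gamma^*$ have girth at least that of $G$. Vertices and faces are both labelled by vertices of $G$. The label of a corner is the pair $(u,u')$ formed by the labels of its vertex and its face. Splicing corners with equal labels preserves the two homomorphisms, and only their injectivity at the merged vertices and faces has to be checked.

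A corner is \emph{diagonal} if $u=u'$. A nonempty labelled map is \emph{anchored} if every vertex and every face has a diagonal corner. For an automorphism $\gamma$ of $G$, the \emph{copy} $\gamma N$ of a labelled map $N$ is obtained by applying $\gamma$ to all labels. Labelled maps are \emph{edge-disjoint} if no two share an edge label in their graphs and no two share one in their duals. Diagonal corners let us merge vertices and faces at the same time.

\begin{lem}\label{merge}
\textbf{Merging.} Let $N$ be an anchored map with $\kappa$ corners, and let $\Lambda,S$ be finite sets of vertices of $G$. Take finitely many edge-disjoint copies $\gamma N$ with $\gamma\Lambda\subset S$. They can be spliced into a labelled map in which the copies of the vertices of $N$ labelled in $\Lambda$ form at most $\kappa|S|$ vertices, and likewise for faces. All other vertices and faces are untouched.
\end{lem}

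\begin{proof}
For each $\lambda\in\Lambda$ and $u\in S$, order cyclically the copies with $\gamma\lambda=u$. For every corner of $N$ labelled $(\lambda,\lambda)$, splice its copies in that order. Suppose that a vertex of $N$ labelled $\lambda$ has $j\geq1$ diagonal corners. One turn around it now advances $j$ places in the cyclic order, so these copies of it form at most $j$ vertices. Their edges come from copies of a single vertex of $N$, and so have distinct labels. Summing over the vertices of $N$ and over $u$ gives the bound. The same argument applies to faces.
\end{proof}

\section{Optimal Exponents}

Fix a prime $p>\max(t,5)$ and let $K$ be the algebraic closure of $\F_p$. The letter $q$ denotes a power of $p$. Given a group $U$ generated by subgroups $A$ and $C$ with $A\cap C=1$, the \emph{coset graph} has black vertices $gA$, white vertices $gC$, and for each $g\in U$ an edge $g$ that joins $gA$ to $gC$.

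\begin{defn}
A \emph{host of dimension $m$} is a group $U$ of exponent $p$, generated by two copies $A=\{a(x)\}$ and $C=\{c(x)\}$ of $(K,+)$ with $A\cap C=1$, such that:

(i) The subgroup $U(q)$ generated by $a(\F_q)$ and $c(\F_q)$ has order at most $q^m$.

(ii) The group $\Theta=(K^*)^2$ acts on $U$ by automorphisms, with $(\theta,\theta')$ sending $a(x)$ to $a(\theta x)$ and $c(x)$ to $c(\theta'x)$.

(iii) There is a $\Theta$-invariant central series $U=U_0\supset U_1\supset\dots\supset U_\nu=1$, and $\Theta$ is transitive on the nonidentity elements of each factor.
\end{defn}

Every finite subset of $U\rtimes\Theta$ lies in some $U(q)\rtimes(\F_q^*)^2$, and so generates a finite group.

The next statement only puts known graphs, or graphs with known parameters, in this language. Its last case recovers the exponent of Ref.~\cite{luw} by a congruence argument like that of Margulis \cite{margulis}.

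\begin{prop}\label{hosts}
\textbf{Hosts.} For $m$ as in \eqref{m}, there is a host of dimension $m$ whose coset graph has girth at least $2t+2$.
\end{prop}

\begin{proof}
For $t=1$ take $A\times C$. For $t=2,3,5$ take the maximal unipotent subgroup of the adjoint Chevalley group of type $A_2$, $B_2$ or $G_2$, with $A$ and $C$ the simple root groups \cite{carter}. It has exponent $p$ because $p\geq7$. Ordering its $m=t+1$ positive roots by height gives the central series, and $\Theta$ is the maximal torus. The coset graph consists of the flags opposite to a fixed flag in the generalized $m$-gon, whose girth is $2m$ \cite{vm}.

For the other values of $t$, consider over $K[\zeta]/(\zeta^{t+1})$ the matrices
\[
a(x)=\begin{pmatrix}1&x\zeta\\0&1\end{pmatrix},\qquad
c(x)=\begin{pmatrix}1&0\\x\zeta&1\end{pmatrix}.
\]
They lie in the group of matrices of determinant one that are congruent to the identity modulo $\zeta$, with diagonal entries even in $\zeta$ and the others odd. This group has exponent $p$, since $p>t$. Its filtration by powers of $\zeta$ refines to a central series with two factors $K$ in each odd degree and one in each even degree. Let $(\theta,\theta')$ multiply the diagonal coefficients of $\zeta^{2i}$ by $(\theta\theta')^i$, and the upper and lower coefficients of $\zeta^{2i+1}$ by $\theta(\theta\theta')^i$ and $\theta'(\theta\theta')^i$. For odd $t$, divide by the central subgroup given by the lower left coefficient of $\zeta^t$. There remain $\lfloor3t/2\rfloor$ factors. The subgroup generated by $A$ and $C$ is a host, since a $\Theta$-invariant subgroup of a factor is trivial or the whole factor.

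A circuit of length $2i\leq2t$ would equate two alternating words of $i$ nontrivial letters, one beginning in $A$ and the other in $C$. The coefficient of $\zeta^i$ has a nonzero first row in the former and a zero first row in the latter. First rows are well defined in the quotient, so this is impossible.
\end{proof}

For the rest of this section $G$ is the coset graph of a host. We want an anchored map over $G$. A \emph{marking} is a set of corners, called marks, with exactly one on each vertex and one on each face. A \emph{socket} is an unmarked corner whose vertex and face both have diagonal marks. A mark that is not diagonal can be spliced into a socket with the same label and then discarded. We obtain sockets from a voltage construction \cite{gt}.

\begin{lem}\label{socket}
\textbf{Sockets.} Let $u\neq u'$ be vertices of $G$ of the same colour. There is a marked labelled map with a socket labelled $(u,u')$, in which the two labels of each mark have the same colour.
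\end{lem}

\begin{proof}
By symmetry suppose that $u$ is black. Let $g_0,\dots,g_{2l-1}$ be the edges of a path from $u$ to $u'$. Take the map with a black vertex $\bullet$ and a white vertex $\circ$, joined by edges $e\in\Z_{2pl}$ that appear in this cyclic order at both. Write $(e,\bullet)$ and $(e,\circ)$ for the corners between $e-1$ and $e$. There are two faces,
\begin{align*}
\text{black: }&(0,\bullet),(1,\circ),(2,\bullet),\dots\\
\text{white: }&(0,\circ),(1,\bullet),(2,\circ),\dots
\end{align*}
Exchanging $(e,\bullet)$ with $(e,\circ)$ for odd $e$ exchanges vertices with faces.

Assign an element of $A$ to each corner $(e,\bullet)$ and an element of $C$ to each $(e,\circ)$, with period $2l$ in $e$. On the black face use $g_{e-1}^{-1}g_e$ for $0<e<2l$, and $a(1)$ for $e=0$. On the white face use $2l$ elements whose parameters in $K$ are linearly independent over $\F_p$ modulo the span of those already chosen. The product around each vertex and each face is a $p$th power, hence trivial.

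No nonempty proper run of consecutive corners at a vertex has trivial product. Indeed, such a run would contain each of the independent elements at that vertex $0$ or $p$ times. These multiplicities differ by at most one, so they would all be equal. The run or its complement would then be a single corner of the black face, whose element is not trivial.

Make the same assignment for the dual map, using the reversed path. The two assignments define a homomorphism from the fundamental group of the surface to $U\times U$, with finite image. On the corresponding finite cover we can label the edges, and also the dual edges, so that crossing a corner multiplies the label on the right by the element assigned to it. By the previous paragraph this is a labelled map.

We may prescribe the labels $g_0$ and $g_{2l-1}$ for one lift of the edge $0$ and for its dual. The adjacent lift of $(0,\bullet)$ is then labelled $(u,u')$. After $2l$ steps along its face we reach a lift of $(2l,\bullet)$ labelled $(u',u')$. After $2l$ steps around its vertex we reach one labelled $(u,u)$. It suffices to mark all lifts of $(2l,\bullet)$ and $(2l,\circ)$.
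\end{proof}

We shall use Neumann's separation lemma \cite{neumann}: if all the orbits of a group action are infinite, any finite set can be moved so as to miss any other finite set.

\begin{prop}\label{anchor}
\textbf{Anchoring.} There is an anchored map over the coset graph of any host.
\end{prop}

\begin{proof}
Let $D_i$ be the set of pairs of vertices $(u,u')$ with $u'\in U_iu$. Thus $D_0$ consists of the pairs of equal colour and $D_\nu$ is the diagonal. For each $i$ and each colour that occurs in $D_i\setminus D_{i+1}$, choose a pair of that colour in this set, and call the socket provided by Lemma~\ref{socket} a socket of level $i$. Let $N_0$ be the disjoint union of all these maps. We construct marked labelled maps $N_i$ that have all marks labelled in $D_i$ and contain sockets with the chosen labels for all levels $j\geq i$. Then $N_\nu$ is anchored.

Given $N_i$, consider the group
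\[
H=\{(b,b')\in(U\rtimes\Theta)^2: b^{-1}b'\in U_{i+1}\}.
\]
It acts on labelled maps, through $b$ on the labels of $\Gamma$ and through $b'$ on those of $\Gamma^*$. It preserves $D_i$ and $D_{i+1}$. The black pairs in $D_i\setminus D_{i+1}$ form one orbit. In fact, each can be moved to $(A,zA)$ with $z\in U_i\setminus U_{i+1}$, then $\Theta$ adjusts the class of $z$, and $1\times U_{i+1}$ adjusts $z$ within its class. The stabilizer of $(A,zA)$ contains $(a,zaz^{-1})$ for all $a\in A$, because the series is central. It is therefore transitive on the edges at $A$ and on the edges at $zA$, which are infinite sets. The same holds for white pairs.

Call a mark \emph{bad} if its label is not in $D_{i+1}$. The \emph{star} of a corner is the disjoint union of the set of edge labels at its vertex and the set of dual edge labels at its face. For each bad mark $x$, choose $h_x\in H$ that takes its label to that of the level $i$ socket of the same colour. By the separation lemma we can make these choices one at a time so that, at each socket, the transported stars miss each other and the star of the socket.

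The $h_x$ generate a finite group. Take one map $hN_i$ for each element $h$ of this group. Splice each level $i$ socket of $hN_i$ with the corners $x$ of the maps $hh_xN_i$, where $x$ runs over the bad marks of its colour. These corners have equal labels and disjoint stars, and every bad mark of every map is used exactly once.

The vertex and face of a socket carry no bad mark, and the two sockets differ in colour. Hence all the spliced corners lie on distinct vertices and distinct faces, and the result is a labelled map. Each merged vertex or face contains exactly one level $i$ socket, so discarding the bad marks leaves a marking with labels in $D_{i+1}$. The sockets of higher level survive in the map with $h=1$. This is $N_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix an anchored map $N$, with $n_0$ edges, over the host of Proposition~\ref{hosts}. Its edge labels lie in some $U(q_0)$. For $q$ a power of $q_0$, translate $N$ by representatives of the left cosets of $U(q_0)$ in $U(q)$. These copies are edge-disjoint and use at most $2|U(q)|/q$ vertices of $G$. Doing this in $q^m/|U(q)|$ separate copies of $G$ yields $q^m/|U(q_0)|$ edge-disjoint copies of $N$ on at most $2q^{m-1}$ vertices.

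Given a large genus $g$, choose the least $q$ that provides $\lfloor2g/n_0\rfloor$ copies, so that $q=O(g^{1/m})$. Apply Lemma~\ref{merge} to that many copies, with $\Lambda$ the set of all labels of vertices and faces, and make the result connected. We obtain a code of distance at least $d$ with
\[
2g-n_0<n\leq2g,\qquad |V|+|F|=O(g^{1-1/m}).
\]
By \eqref{euler}, its genus $g'$ satisfies $0\leq g-g'=O(g^{1-1/m})$. Now \eqref{subadd} gives
\[
\mu(gT,d)\leq n+(g-g')\,\mu(T,d)\leq2g+O(g^{1-1/m}).
\]
A nonorientable surface is the connected sum of some $gT$ with one or two projective planes, which adds only a constant to this bound.
\end{proof}

\section{Optimal Constants}

An anchored map may use each label many times, and this costs a constant factor in Lemma~\ref{merge}. To remove the factor we place almost all the qubits in maps whose labels are distinct, and use anchored maps only to connect these.

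Let $m\in\{3,4,6\}$ and $p=7$. From now on $\GG$ is the adjoint Chevalley group of type $A_2$, $B_2$ or $G_2$ over $K$, and $G$ is the incidence graph of its generalized $m$-gon \cite{carter,vm}. It has diameter $m$ and girth $2m$, and it contains the coset graph used above. Two vertices at distance $m$ are \emph{opposite}, and we use the same word for a corner labelled by such a pair. We need the following standard facts.

(P1) A walk with $2m$ vertices that never backtracks contains a vertex opposite to any given $u$. This is because the distance to $u$ has no interior local maximum smaller than $m$.

(P2) $\GG$ is transitive on the opposite pairs $(u,u')$ with $u$ of a given colour, and the stabilizer of a pair has infinite orbits on all other vertices. For the latter, note that the stabilizer is a Levi subgroup. It is transitive on the neighbours of $u$, which settles the vertices joined to $u$ by a unique shortest path. The vertices opposite to $u$ are parametrized by a unipotent radical, with $u'$ as the identity, and the central torus acts on this radical with positive weights.

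(P3) $G$ is the union of the finite polygons $G(q)$. These have $V_q=2(q^m-1)/(q-1)$ vertices and $E_q=(q+1)V_q/2$ edges. The group $\GG(q)$ is transitive on the edges of $G(q)$. The stabilizer of an edge has orbits of size at least $q$ on the vertices other than its ends.

(P4) Let $A$ be the short simple root group when the lengths differ. Then $U=R\rtimes A$, with $R$ generated by the elements $c_x(s)=a(x)c(s)a(-x)$. In the coset graph, the black vertices are the elements of $R$, the white vertices are the left cosets of the subgroups $C_x=c_x(K)$, and adjacency is membership. For $m=6$ there are coordinates $R=K^4\times K$ in which
\begin{gather*}
(v,z)(v',z')=(v+v',z+z'+\langle v,v'\rangle),\\
c_x(s)=(s\,v(x),0),\qquad v(x)=(1,x,x^2,x^3),
\end{gather*}
where the alternating form satisfies $\langle v(x),v(x')\rangle=(x-x')^3$. For $m=3,4$ one keeps only the first $m-1$ coordinates.

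A suitable finite cover makes one of the two labellings injective. The point of the next proof is that one cover can be made to serve for both, because it corresponds to a characteristic subgroup.

\begin{prop}\label{block}
\textbf{Injective blocks.} For every $L\geq18$ there is a labelled map over $G$ such that:

(i) all vertices and faces have distinct labels;

(ii) there is a marking by opposite corners;

(iii) around each vertex there are $2L$ consecutive distinct faces, and around each face $2L$ consecutive distinct vertices.
\end{prop}

\begin{proof}
\emph{Step 1: the base.} Take a connected map $\Sigma$ whose graph and dual are both bipartite, $2L$-regular and of girth $2L$. Such quotients of the tessellation $\{2L,2L\}$ exist because its symmetry group is residually finite \cite{siran}. Colour both the vertices and the faces black and white. Let $\pi$ be the fundamental group of the surface punctured at the white vertices and at the centres of the white faces.

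Let $Y$ be the set of corners at white vertices. Draw each $y\in Y$ as an arc between the two adjacent black vertices, directed by the rotation. The arcs around a white vertex $w$ form a circuit $\lambda_w$. The arcs in a black face also form a directed circuit, which we fill with a disc. The resulting complex $X$ is a deformation retract of the punctured surface. We take its homology over $\F_p$.

Divide $Y$ into \emph{parts}: one for each black face, and a singleton for each corner in a white face. We call the latter corners \emph{free}. A cocycle is a vector of $\F_p^Y$ with zero sum on each black face. It is \emph{elementary} if it is the indicator of a free corner, or the difference of the indicators of two corners of a black face. Every cocycle is a combination of elementary ones supported within its own support. Two elementary cocycles are \emph{separated} if they belong to different parts and involve no common white vertex.

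We claim that an alternating form $\omega$ on $H^1(X)$ that vanishes on all separated pairs is zero. Let $\xi$ be the indicator of a free corner at $w$. A cocycle $\eta$ with $\eta(\lambda_w)=0$ is cohomologous to one that vanishes on every arc of $\lambda_w$, so $\omega(\xi,\eta)=0$. Since $\xi(\lambda_w)=1$ and $\omega(\xi,\xi)=0$, it follows that $\omega(\xi,\cdot)=0$.

Next let $\xi$ come from consecutive arcs of a black face, at $w$ and $w'$. By the girth condition, the union of that disc with $\lambda_w$ and $\lambda_{w'}$ is a disc with two paths attached, and its homology is generated by $\lambda_w$ and $\lambda_{w'}$. Given any $\eta$, subtract multiples of free corners to make $\eta(\lambda_w)=\eta(\lambda_{w'})=0$. Then subtract a coboundary to make $\eta$ vanish on this whole union. Neither step changes $\omega(\xi,\eta)$, and what is left is a combination of cocycles separated from $\xi$. The two kinds of $\xi$ span all cocycles, which proves the claim.

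\emph{Step 2: the voltages.} We shall choose $x_w\in K$ for each white vertex and $s_y\in K$ for each $y\in Y$. Writing $x_y=x_w$ for the corners at $w$, we give the arc $y$ the voltage $c_{x_y}(s_y)$. By (P4), the product around a black face $f$ is trivial if
\begin{gather}
\sum_{y\in f}s_yx_y^j=0\qquad(j=0,1,2,3),\label{lin}\\
\sum_{y<y'\text{ in }f}s_ys_{y'}(x_y-x_{y'})^3=0.\label{quad}
\end{gather}
For given $x$, let $\LL_f$ be the solution space of \eqref{lin} and let $\VV_f\subset\LL_f$ be the cone defined by \eqref{quad}. For a singleton part let both be $K$. For an antisymmetric matrix $\omega$ indexed by $Y$, define the symmetric form
\[
b_\omega(s,s')=\sum_{y,y'}\omega_{yy'}\,s_ys'_{y'}(x_y-x_{y'})^3.
\]

To test these forms we attach to each elementary $\xi$ a solution $s^\xi(x)$ of \eqref{lin}. For a free corner, $s^\xi=\xi$. If $\xi$ is $+1$ at $y_1$ and $-1$ at $y_2$, pick three more corners $y_3,y_4,y_5$ of that part, and take the solution supported on these five with $s_{y_1}=1$. By Vandermonde's determinant it is a rational function of $x$, regular where $x_{y_2},\dots,x_{y_5}$ are distinct. It equals $\xi$ when $x_{y_1}=x_{y_2}$.

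To \emph{collapse} $\xi$ is to give its white vertices a common value $x_\xi$, all values being otherwise distinct. When several cocycles are collapsed we choose the additional corners away from their white vertices. Collapsing $\xi$ and $\eta$ with no common white vertex gives
\begin{equation}
b_\omega(s^\xi,s^\eta)=\omega(\xi,\eta)\,(x_\xi-x_\eta)^3.\label{collapse}
\end{equation}

We deduce that each of the following holds for $x$ in a nonempty Zariski open set.

(1) \emph{The form \eqref{quad} has rank at least $4$ on $\LL_f$.} It equals $\frac12b_\omega(s,s)$, with $\omega_{yy'}=1$ for $y<y'$ in $f$. Collapse the cocycles given by the pairs of corners $(1,3)$, $(2,4)$, $(5,7)$, $(6,8)$. The value of $\omega$ is $2$ on the first two, $2$ on the last two, and $0$ on the other pairs. The Gram matrix of the four vectors $s^\xi$ has zero diagonal, and by \eqref{collapse} it is nonsingular.

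(2) \emph{If a chain $z\in\F_p^Y$ is not a boundary, then $\sum z_ys_y$ is nonzero on some $\LL_f$.} Some elementary $\xi$ has $\xi(z)\neq0$, and this is the value of the sum at $s^\xi$ after collapsing $\xi$.

(3) \emph{If a cycle $z$ is not homologous to a multiple of $\lambda_w$, then $\sum z_ys_y(x_y-x_w)$ is nonzero on some $\LL_f$.} Some cocycle is nonzero on $z$ and vanishes on every arc of $\lambda_w$. Hence $\xi(z)\neq0$ for an elementary $\xi$ that avoids $w$. Collapsing it gives $\xi(z)(x_\xi-x_w)\neq0$.

(4) \emph{If $\omega$ represents a nonzero element of $\bigwedge^2H_1(X)$, then $b_\omega$ is nonzero on $\LL_f\times\LL_{f'}$ for two different parts.} Here $z\wedge z'$ is represented by the matrix $z_yz'_{y'}-z'_yz_{y'}$. The assertion follows from Step 1 and \eqref{collapse}.

These are finitely many conditions. Fix $x$ with distinct entries that satisfies them all. By (1), each $\VV_f$ is irreducible and spans $\LL_f$. The product $\VV$ of the $\VV_f$ over all parts is thus irreducible, and the linear forms in (2) and (3) do not vanish identically on it. Neither does $b_\omega(s,s)$ in (4). If it did, evaluating it at $s\in\VV_f$, $s'\in\VV_{f'}$ and $s+s'$ would give $b_\omega(s,s')=0$, and hence $b_\omega=0$ on $\LL_f\times\LL_{f'}$. So we can fix $s\in\VV$ at which all these linear and quadratic forms are nonzero.

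\emph{Step 3: the cover.} The voltages define a homomorphism $\pi\to R$. The first coordinate of the voltage of a walk with chain $z$ is $\sum z_ys_y$. By (2), a walk of trivial voltage is closed and belongs to $\pi'=[\pi,\pi]\pi^p$. For $m=3,4$ the group $R$ is abelian of exponent $p$, so the kernel is exactly $\pi'$.

For $m=6$ the kernel contains $\pi''=[\pi,[\pi,\pi]]\pi^p$. Commutators map $\bigwedge^2H_1(X)$ onto $\pi'/\pi''$, and the image of $\omega$ has voltage $(0,b_\omega(s,s))$. By (4), the kernel is exactly $\pi''$.

Let $B$ be the finite cover of $\Sigma$ defined by this kernel, with the punctures filled in. It is branched only at white vertices and white faces, and its graph is simple. Label each black vertex by the voltage of a walk to it from a base point. These labels are distinct by the above. If a white vertex over $w$ has a neighbour labelled $g$, label it $gC_{x_w}$. This does not depend on the neighbour.

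Suppose that two white vertices have the same label. They lie over the same $w$. Choose neighbours of them over the same black vertex. A walk between these neighbours projects to a loop with voltage in $C_{x_w}$. By (3) this loop is homologous to some $j\lambda_w$. After multiplication by $\lambda_w^{-j}$ its voltage lies in $C_{x_w}$ and has first coordinate zero, so it is trivial. The two white vertices therefore coincide.

The group $\pi$ and its subgroups $\pi'$ and $\pi''$ do not change when vertices and faces exchange roles. The same argument thus labels the dual of \emph{the same map} $B$ injectively. Property (iii) is inherited from $\Sigma$.

The corners of $B$ that join black vertices to black faces form an $L$-regular bipartite multigraph. Those that join white vertices to white faces form a $pL$-regular one. By K\"onig's theorem both have perfect matchings, which together give a marking. For $m=3$ opposite vertices differ in colour, so in that case we apply a polarity of the plane to the dual labels. Finally, apply an element $\gamma\in\GG$ to the dual labels. That a given mark becomes opposite, or that a given vertex and face get different labels, is a nonempty open condition on $\gamma$. Since $\GG$ is irreducible, some $\gamma$ meets all of them.
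\end{proof}

\begin{lem}\label{connector}
\textbf{Connectors.} For each opposite pair $(u,u')$ there is an anchored map over $G$ with a corner labelled $(u,u')$, its \emph{port}, in which each of $u$ and $u'$ labels exactly one vertex and one face.
\end{lem}

\begin{proof}
Take a block with $L=18$. By (P1) and property (iii), each vertex has opposite corners with at least three different faces, and each face with at least three different vertices. Choose an opposite corner, on a vertex $v$ and a face $f$, such that the label of $v$ has the colour of $u$. By (P1) again, there is a vertex $v'$ on $f$ whose label is opposite to that of $v$, and a face $f'$ at $v$ whose label is opposite to that of $f$. Using (P2), move the two labellings independently so that $v,v'$ are labelled $u,u'$ and $f',f$ are labelled $u,u'$. The corner of $v$ and $f$ is the port. The corners of $v$ with $f'$ and of $v'$ with $f$ are diagonal.

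The argument by (P1) applies to the new labels as well. Hence every other vertex or face has an opposite corner that involves none of $v,v',f,f'$. Choose a set of such corners that meets them all.

The anchored map $N$ of Proposition~\ref{anchor} has, by (P1), opposite corners at vertices of both colours. At each chosen corner in turn, say with label $(w,w')$, splice in a copy of $N$ through a corner with the same label. By (P2) and the separation lemma, we can arrange that all its labels other than $w$ and $w'$ are new. As $w$ and $w'$ are not adjacent, all its edge labels are new too. The result is an anchored map, and no further vertex or face has received the label $u$ or $u'$.
\end{proof}

The last ingredient is Kahn's fractional version of the Frankl--R\"odl--Pippenger packing theorem \cite{kahn}. Give nonnegative weights to the hyperedges of a hypergraph, and call the total weight of those containing a set of points its \emph{load}. For every $j$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If all hyperedges have size at most $j$, every point has load at most $1$, and every pair of points has load at most $\delta$, then there is a family of disjoint hyperedges whose size is at least $1-\varepsilon$ times the total weight.

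\medskip
\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $d=2m$. Fix one connector for each colour of $u$, with $\kappa$ corners in total. Given $0<\varepsilon<1/10$, fix a block $B$ with $L\geq2\kappa/\varepsilon^2$. If it has $n_B$ edges, then it has at most $n_B/L$ marks.

For each mark choose a copy of a connector whose port has the same label. Call its labels other than those of the port \emph{auxiliary}. By (P2) and the separation lemma, we may take the auxiliary labels of each connector to be new. Let $W_0$ be the set of labels of vertices and faces of $B$, and $W$ the set of all auxiliary labels. Let $Z_1$ and $Z_2$ be the sets of edge labels of $B$ and of its dual. Let $Z_3$ be the set of edge labels of all the connectors and their duals. Every edge in $Z_3$ has an end in $W$. The three sets are disjoint, and
\[
|Z_1|=|Z_2|=n_B,\qquad |Z_3|\leq\kappa n_B/L\leq\varepsilon^2n_B/2.
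\]
All these labels lie in some $G(q_0)$. We let $q\to\infty$ through the powers of $q_0$, with everything else fixed.

\emph{Packing.} Put each vertex of $G(q)$ in a set $S$ independently with probability $\varepsilon$. Call $\gamma\in\GG(q)$ \emph{admissible} if $\gamma W\subset S$ and $\gamma W_0\cap S=\emptyset$. This has a probability $P>0$ that does not depend on $\gamma$ or $q$. Form a hypergraph whose points are three copies of the edge set of $G(q)$. Each admissible $\gamma$ gives a hyperedge, consisting of $\gamma Z_i$ in the $i$th copy for $i=1,2,3$, with weight
\[
\frac{(1-3\varepsilon)E_q}{n_B\,|\GG(q)|\,P}.
\]
The expected total weight is $(1-3\varepsilon)E_q/n_B$. By (P3), every point has load $O(1)$, and two points that come from different edges have load $O(1/q)$. Two copies of the same edge have load zero, because the $Z_i$ are disjoint.

The load of an edge $e$ in the $i$th copy is a sum over the pairs $(e_0,\gamma)$ with $e_0\in Z_i$ and $\gamma e_0=e$. Bound it from above by dropping the admissibility conditions on the two ends of $e$. The mean of this bound is $(1-3\varepsilon)/(1-\varepsilon)^2<1$ for $i=1,2$, and at most $|Z_3|/(\varepsilon^2n_B)\leq1/2$ for $i=3$. Two of its terms are independent unless their sets $\gamma(W\cup W_0)$ share a vertex other than the ends of $e$. By (P3), this happens for a fraction $O(1/q)$ of the pairs of terms. The variance is thus $O(1/q)$, and by Chebyshev's inequality the load exceeds $1$ with probability $O(1/q)$.

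Discard the hyperedges that contain a point of load above $1$. The expected loss of weight is $O(E_q/q)$. The remaining weight never exceeds $E_q/n_B$, and $|S|\leq2\varepsilon V_q$ with probability tending to one. For large $q$, some $S$ of at most that size therefore leaves a weight of at least $(1-4\varepsilon)E_q/n_B$. Kahn's theorem gives at least $(1-5\varepsilon)E_q/n_B$ admissible elements $\gamma$ with disjoint hyperedges.

Take the images of $B$ and of its connectors under these elements. All these maps are edge-disjoint. Between a block and a connector, the reason is that the edge labels of the connector meet $S$ and those of the block do not.

\emph{Splicing.} First apply Lemma~\ref{merge} to the copies of each of the two connectors, with $\Lambda$ its auxiliary labels. This leaves at most $\kappa|S|$ auxiliary vertices, and at most as many auxiliary faces. Next splice each mark of each block with the port of its connector.

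In the notation of Lemma~\ref{connector}, every vertex that is not auxiliary now contains exactly one connector vertex $v$ or $v'$, and every such face contains exactly one $f$ or $f'$. In each connector take one diagonal corner of $v$ with $f'$ and one of $v'$ with $f$. These corners meet each of those vertices and faces exactly once. Splice together all of them that have the same label. This leaves at most one such vertex and one such face for each vertex of $G(q)$. Each is made of pieces from different edge-disjoint maps, so the result is a labelled map.

After making it connected, we have a code of distance at least $2m$ on an orientable surface, with
\[
n\geq(1-5\varepsilon)E_q,\qquad |V|,|F|\leq(1+2\kappa\varepsilon)V_q.
\]
Since $E_q\sim q^m$ and $V_q\sim2q^{m-1}$, equation \eqref{euler} shows that $k\to\infty$ and
\[
\frac{n-k}{k^{1-1/m}}\leq\frac{4(1+2\kappa\varepsilon)}{1-5\varepsilon}+o(1).
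\]
The number $\kappa$ was fixed before $\varepsilon$, so the lower limit is at most $4$. Part (a) gives the opposite inequality.
\end{proof}

\section{Conclusions}

For surface codes that correct two, three or five errors, the best encoding rate is $1-\Theta(n^{-1/(t+1)})$. At distances $6$, $8$ and $12$ a graph and its dual can meet the Moore bound simultaneously to first order, which gives rates $1-(4+o(1))n^{-2/d}$. Generalized polygons thus play at these distances the role that complete graphs play at distance $3$.

The results are asymptotic. The maps from which we start are very large, and the weight of the checks grows with $n$, as it must when the rate tends to one. We have obtained the constant $4$ along a sequence of genera, and do not know whether the lower limit is a limit. The remaining exponents, and the constants for odd $d\geq5$, are tied to open problems about graphs alone. For girth five, graphs denser than the incidence graphs of projective planes by a constant factor have recently been found \cite{nagy}. It would be interesting to know whether they too can be embedded with an equally good dual.

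\end{document}
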